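\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ld}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal information-theoretic inference of common ancestors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steudel and Ay showed that the mutual informations $I(Y:O_S)$ between a reference variable $Y$ and groups of observed variables can force common ancestors in every directed acyclic graph that models a larger system. They asked what can be learned from these numbers altogether. We replace their sufficient criterion by a necessary and sufficient one. For $c\geq 2$, the numbers can be reproduced to any accuracy by a Bayesian net with no common ancestor of $c+1$ observed variables if and only if they obey finitely many explicit packing inequalities. We also determine the optimal lower bounds on the entropy of such ancestors ($c\geq2$) and on the information they carry about $Y$ (all $c$). Both bounds are computed by linear programming.\\
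The results extend to arbitrary patterns of permitted ancestors. We classify the patterns for which the packing inequalities describe all of the mutual informations, and we show that for $c=1$ and at least four variables no finite list of linear inequalities does so.
\end{abstract}

\section{Introduction}

Suppose that only some components $O_1,\ldots,O_n$ of a system can be measured. A causal explanation of the measurements is then a directed acyclic graph (DAG) on a larger set of variables that satisfies the local Markov condition\,\cite{pearl}. There are infinitely many such explanations, and one looks for features that all of them have. The oldest example is Reichenbach's principle\,\cite{reichenbach}: two dependent variables have a common ancestor, where a node counts among its own ancestors.

Steudel and Ay\,\cite{SA} extended this principle to more than two variables. They measure the observed components against a reference variable $Y$ and call the list of numbers $I(Y:O_S)$, for $S\subseteq[n]=\{1,\ldots,n\}$, an \emph{observation}. Let $A_{c+1}$ be the set of nodes that are ancestors of more than $c$ of the $O_i$. If $Y$ depends on the system only through its observed part, their main theorem and its corollary\,\cite[Theorem 7, Corollary 8]{SA} give
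\begin{equation}\label{eqSA}
I(Y:A_{c+1})\;\geq\;\frac{1}{n-c}\Big(\sum_{i=1}^n I(Y:O_i)-c\,I(Y:O_{[n]})\Big).
\end{equation}
A positive right-hand side therefore certifies a common ancestor of $c+1$ variables. This criterion is only sufficient, and it reads only $n+1$ of the $2^n-1$ numbers. The general question raised in \cite[Section 3]{SA} is what the whole list says about the DAG.

One might expect that this question has no finite answer. The entropies of four random variables obey infinitely many independent linear inequalities\,\cite{matus}, and non-Shannon inequalities matter already for three variables with pairwise common ancestors\,\cite{WC}. Our main result is that a finite answer does exist.\\

\noindent{\bf Complete common cause principle (informal version).}
{\em Let $c\geq2$. An observation can be reproduced to any accuracy by a Bayesian net without a common ancestor of $c+1$ observed variables if and only if it obeys a finite list of packing inequalities. If it does not, then the size of the violation determines the least entropy that these ancestors can have.}\\

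\noindent We also find the best bound that can stand on the right of (\ref{eqSA}), for every $c$ and for every measure of mutual information in the axiomatic sense of \cite{SA}. The packing inequalities themselves come from the known chain rule argument, applied to groups of variables. The new part is the converse: we construct a Bayesian net that matches all $2^n-1$ prescribed numbers at once.

Section \ref{secDef} fixes the terminology and derives the packing inequalities. Section \ref{secMain} contains the main theorems. In Section \ref{secApp} we evaluate the bounds, sharpen the known inequalities for entropies, and determine how far completeness extends when some pairs of variables may not share an ancestor. Related work is discussed in Section \ref{secDisc}, and the longer proofs are in the appendices.

\section{Models, ancestors and packings}\label{secDef}

Throughout, $n\geq2$ and $\cP$ is the family of non-empty subsets of $[n]$. Random variables take finitely many values, logarithms are natural, and $t_+=\max(t,0)$. As in \cite{SA}, a \emph{measure of mutual information} on a finite set assigns to disjoint subsets $A,B,C$ a number $I(A:B\,|C)\geq0$. It is symmetric in $A$ and $B$ and obeys the chain rule
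$$
I(A:B\cup C\,|D)=I(A:C\,|D)+I(A:B\,|C\cup D).
$$
Shannon's mutual information is the main example. In a DAG, $pa(v)$ is the set of parents of $v$, and $an(B)$ consists of the nodes of $B$ and all their ancestors. A set with $an(B)=B$ is \emph{ancestral}.

\begin{Def}[model]$ $\\
A \emph{model} consists of a DAG with node set $\cX$, non-empty subsets $O_1,\ldots,O_n\subseteq\cX$, a further element $Y\notin\cX$, and a measure of mutual information $I$ on $\cX\cup\{Y\}$. The local Markov condition is required: $I(v:B\setminus pa(v)\,|\,pa(v))=0$ for every node $v$, where $B$ is the set of nodes other than $v$ that do not descend from $v$. The \emph{observation} of the model is the function
$$
f(S)=I(Y:O_S),\qquad O_S=\textstyle\bigcup_{i\in S}O_i,\quad S\in\cP .
$$
The model is \emph{screened} if $I(Y:\cX\setminus O_{[n]}\,|\,O_{[n]})=0$. It is \emph{stochastic} if its elements are random variables and $I$ is Shannon's measure. A stochastic model is a \emph{two-layer model} if its nodes are independent roots, called \emph{sources}, together with $n$ leaves $O_1,\ldots,O_n$, each leaf is a function of the sources attached to it, and $Y$ is a function of the leaves.
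\end{Def}

Attaching $Y$ as a leaf below all nodes gives a DAG-model in the sense of \cite[Definition 4]{SA}, and screening is the independence assumption made there. Two-layer models are screened. The \emph{product} of two stochastic models consists of independent copies of both, with the two versions of each $O_i$ joined and the two versions of $Y$ paired. Observations add under products. A product of two-layer models is again one, after the corresponding leaves are merged.

We describe the permitted ancestors by the sets of observed variables that they may reach. For a node $v$ put
$$
D(v)=\{i\in[n]: v\in an(O_i)\}.
$$
For weights $w=(w_S)$ on subsets of $[n]$ and a set $e\subseteq[n]$ we write
$$
|w|=\sum_S w_S,\qquad w\ld{e}=\sum_{S:\,S\cap e\neq\emptyset}w_S .
$$

\begin{Def}[complex and packing]$ $\\
A \emph{complex} is a family $\Delta$ of subsets of $[n]$ that is closed under taking subsets, contains all singletons and does not contain $[n]$. The \emph{excess ancestors} of a model are the nodes in
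$$
A_\Delta=\{v\in\cX: D(v)\notin\Delta\}.
$$
A \emph{packing} is a vector $w\in[0,\infty)^{\cP}$ with $w\ld{e}\leq1$ for all $e\in\Delta$. It is a packing \emph{in $T$} if $w_S=0$ unless $S\subseteq T$.
\end{Def}

The packings form a polytope. The set $A_\Delta$ is ancestral and is contained in $an(O_{[n]})$. For the complex $\Delta_c$ of all sets of size at most $c<n$ it equals $A_{c+1}$. For two-layer models, $H(A_\Delta)$ and $I(Y:A_\Delta)$ add under products.

\begin{Lem}[packing inequalities]$ $\label{lemPack}
\begin{enumerate}
\item[$(i)$] Consider any model, a set $T\in\cP$, and weights $w_S\geq0$ on the non-empty subsets of $T$. Let $B=an(O_T)$, and let $A\subseteq B$ be an ancestral set such that $w\ld{D(v)}\leq1$ for all $v\in B\setminus A$. Then
\begin{equation}\label{eqPackAn}
\sum_S w_S\,I(Y:an(O_S))\;\leq\; I(Y:B)+(|w|-1)\,I(Y:A).
\end{equation}
\item[$(ii)$] In a stochastic model, screened or not, every packing $w$ in $T$ satisfies
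\begin{equation}\label{eqPackH}
\sum_S w_S f(S)\;\leq\; f(T)+(|w|-1)_+\,H(A_\Delta).
\end{equation}
\end{enumerate}
\end{Lem}

\noindent Proof: $(i)$ Order $B$ topologically, with the nodes of $A$ first. Let $B_v$ be the set of nodes preceding $v$, and put $y_v=I(Y:v\,|B_v)$. By the chain rule, the $y_v$ sum to $I(Y:A)$ over $A$ and to $I(Y:B)$ over $B$.

Let $B'\subseteq B$ be ancestral, let $v\in B'$, and put $B'_v=B'\cap B_v$. Since $pa(v)\subseteq B'_v$ and $B_v$ contains no descendant of $v$, the local Markov condition and the chain rule give $I(v:B_v\setminus B'_v\,|B'_v)=0$. Hence
$$
I(Y:v\,|B'_v)\;\leq\; I\big(v:\{Y\}\cup (B_v\setminus B'_v)\,\big|\,B'_v\big)\;=\;y_v .
$$
Summing over $v\in B'$ yields $I(Y:B')\leq\sum_{v\in B'}y_v$. We apply this to $B'=an(O_S)$, which contains $v$ exactly if $S$ meets $D(v)$. The left side of (\ref{eqPackAn}) is then at most
$$
\sum_{v\in B}w\ld{D(v)}\,y_v\;\leq\;\sum_{v\in B\setminus A}y_v+|w|\sum_{v\in A}y_v ,
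$$
and the last expression is the right side of (\ref{eqPackAn}).

$(ii)$ Replace $Y$ by a variable $Y'$ drawn from $p(y\,|\,o_T)$, conditionally independently of $\cX$ given $O_T$. This preserves $f(S)$ for $S\subseteq T$ and makes $I(Y':B)=f(T)$. Now apply $(i)$ with $A=A_\Delta\cap B$, using $f(S)\leq I(Y':an(O_S))$ and $0\leq I(Y':A)\leq H(A_\Delta)$. $\Box$\\

\noindent Theorem 7 and Corollary 8 of \cite{SA} are cases of $(i)$ in which only singletons carry weight. Conversely, for $A=\emptyset$ and rational weights, $(i)$ follows from their Theorem 7 applied to a list of groups $O_S$ with repetitions. We therefore regard the lemma as essentially known. Our concern is whether anything is missing from it.

\section{Optimal bounds for a partially observed system}\label{secMain}

Fix a complex $\Delta$. Let $f$ be a real function on a family $\cS\subseteq\cP$. We call $f$ \emph{monotone} if it is non-negative and $f(S)\leq f(T)$ whenever $S\subseteq T$. We call it \emph{strictly monotone} if it is positive and $f(S)<f(T)$ whenever $S\subsetneq T$. Every observation is monotone. For monotone $f$ and $T\in\cS$ define
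\begin{equation}\label{eqAlpha}
\alpha_T(f)=\max\Big\{0,\ \sup_{w}\ \frac{\sum_S w_Sf(S)-f(T)}{|w|-1}\Big\},
\end{equation}
where $w$ runs over the packings in $T$ that are supported on $\cS$ and have $|w|>1$. If there are none, then $\alpha_T(f)=0$. Monotonicity gives $\alpha_T(f)\leq f(T)$.

\begin{Lem}[dual description]$ $\label{lemDual}\\
For $0\leq a\leq f(T)$ the following are equivalent.
\begin{enumerate}
\item[$(i)$] $a\geq\alpha_T(f)$.
\item[$(ii)$] $\sum_S w_S\,(f(S)-a)\leq f(T)-a$ for every packing $w$ in $T$ supported on $\cS$.
\item[$(iii)$] There are weights $x_e\geq0$ on the non-empty $e\in\Delta$ such that $a+|x|=f(T)$, and $a+x\ld{S}\geq f(S)$ for all $S\in\cS$ with $S\subseteq T$.
\end{enumerate}
\end{Lem}

\noindent Proof: If $|w|\leq1$, the inequality in $(ii)$ holds because $f(S)\leq f(T)$ and $a\leq f(T)$. The inequalities with $|w|>1$ restate $(i)$. By linear programming duality, the maximum of the left side of $(ii)$ equals the minimum of $|x|$ over all $x\geq0$ that satisfy the constraints $x\ld{S}\geq f(S)-a$. Increasing a coordinate of $x$ preserves these constraints, so $(ii)$ is equivalent to $(iii)$. $\Box$\\

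\noindent Thus $\alpha_T(f)$ is the value of a linear program. It suffices to check $(ii)$ at the vertices of the packing polytope, so $\alpha_T$ is a maximum of finitely many linear functions of $f$.

The vector $x$ in $(iii)$ describes a way of distributing the information $f(T)$ over the permitted ancestors. Different sets $T$ may need quite different distributions. The next proposition, on which all our converses rest, shows that one Bayesian net can use all of them together.

Let $\cE\subseteq\cP$ be a family that contains the singletons. Call two indices \emph{adjacent} if some member of $\cE$ contains both. Let $\cC(\cE)$ be the family of non-empty sets that induce a connected subgraph for this adjacency.

\begin{Prop}[simultaneous realization]$ $\label{propReal}\\
Let $g:\cC(\cE)\to[0,\infty)$. Suppose that for every $T\in\cC(\cE)$ there is a vector $x^T\in[0,\infty)^{\cE}$ with
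\begin{equation}\label{eqCover}
|x^T|=g(T),\qquad x^T\ld{S}\geq g(S)\quad\text{for all }S\in\cC(\cE)\text{ with }S\subseteq T .
\end{equation}
Extend $g$ to $\cP$ by summing over connected components. Then there is a sequence of two-layer models whose sources $v$ all have $D(v)\in\cE$ and whose observations tend to $g$. If $[n]\in\cE$, the mutual information between $Y$ and the set of sources with $D(v)=[n]$ tends to the coordinate $x^{[n]}_{[n]}$.
\end{Prop}

\noindent The proof is in Appendix \ref{apReal}. In outline, each source votes for a set $T$, with a probability that is exponentially small in $x^T_e$. The leaf $O_i$ reports whether its sources agree on a set that contains $i$, and $Y$ reports whether all leaves say yes. Along a connected set $S$ the votes must then coincide, and the cheapest common vote is $T=S$.

Our first theorem is the optimal form of (\ref{eqSA}).

\begin{Thm}[optimal bound on ancestral information]$ $\label{thmInf}\\
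Let $\Delta$ be any complex and let $f:\cP\to\R$ be monotone.
\begin{enumerate}
\item[$(i)$] Every screened model with observation $f$ satisfies $I(Y:A_\Delta)\geq\alpha_{[n]}(f)$.
\item[$(ii)$] There is a sequence of two-layer models whose observations tend to $f$ and in which $I(Y:A_\Delta)$ tends to $\alpha_{[n]}(f)$. If $f$ is strictly monotone, all of these models can be chosen with observation exactly $f$.
\end{enumerate}
\end{Thm}

\noindent An ancestor may be indispensable although it carries almost no information about $Y$. To decide whether excess ancestors are needed at all, we turn to their entropy. Write $\cC=\cC(\Delta\setminus\{\emptyset\})$. If $\Delta$ contains all pairs, and in particular if $\Delta=\Delta_c$ with $c\geq2$, then $\cC=\cP$ and the next two statements concern the entire observation.

\begin{Thm}[optimal bound on ancestral entropy]$ $\label{thmEnt}\\
Let $\Delta$ be any complex, let $f:\cC\to\R$ be monotone, and put $\alpha(f)=\max_{T\in\cC}\alpha_T(f)$.
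\begin{enumerate}
\item[$(i)$] Every stochastic model, screened or not, whose observation equals $f$ on $\cC$ satisfies $H(A_\Delta)\geq\alpha(f)$.
\item[$(ii)$] There is a sequence of two-layer models whose observations tend to $f$ on $\cC$ and in which $H(A_\Delta)$ tends to $\alpha(f)$. If $f$ is strictly monotone, all of these models can be chosen with observation exactly $f$ on $\cC$.
\end{enumerate}
\end{Thm}

\noindent Both theorems are proved in Appendix \ref{apMain}. They show that no continuous function of the given numbers is a better lower bound than $\alpha_{[n]}$, respectively $\alpha$.

\begin{Cor}[complete common cause principle]$ $\label{corComplete}\\
Consider the observations, restricted to $\cC$, of all stochastic models with $A_\Delta=\emptyset$. Their closure is the polyhedral cone of all $f:\cC\to\R$ such that
\begin{equation}\label{eqPack}
\sum_S w_Sf(S)\;\leq\; f(T)
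\end{equation}
for every $T\in\cC$ and every packing $w$ in $T$ supported on $\cC$. Every point in the relative interior of this cone is attained exactly.
\end{Cor}

\noindent Proof: The inequalities are necessary by (\ref{eqPackH}). Conversely, the zero packing and the unit masses show that a solution $f$ is monotone. Lemma \ref{lemDual} with $a=0$ then supplies the vectors needed to apply Proposition \ref{propReal} with $\cE=\Delta\setminus\{\emptyset\}$ and $g=f$.

The observations in question are closed under addition, by taking products. They are closed under multiplication by $\lambda\in[0,1]$, by replacing $Y$ with an erasure symbol independently with probability $1-\lambda$. So they form a convex cone, and a convex set contains the relative interior of its closure. $\Box$\\

\noindent The corollary also holds for a single fixed DAG in which the $O_i$ are distinct leaves, with $\Delta$ the family of subsets of its sets $D(v)$, provided that no node reaches all the leaves. Indeed, a source of a two-layer model can be placed at a node that reaches all of its leaves, and the hidden nodes can forward their inputs.

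\section{Structural implications}\label{secApp}

\subsection{Explicit bounds}

For a stochastic model, let $\bar f_s$ be the average of $f(S)$ over all sets of size $s$.

\begin{Cor}[optimal bound from average informations]$ $\label{corSym}\\
For $1\leq c<n$, every stochastic model satisfies
\begin{equation}\label{eqSym}
H(A_{c+1})\;\geq\;\max_{s\geq1,\ s+c\leq t\leq n}\ \Big(\bar f_t-\frac{\binom{t}{c}}{\binom{t-s}{c}}\,(\bar f_t-\bar f_s)\Big)_+ .
\end{equation}
If $c\geq2$ and the monotone function $f$ depends only on $|S|$, the right side equals $\alpha(f)$. Hence for $c\geq2$ no continuous function of the averages is a better bound.
\end{Cor}

\noindent Proof: Fix a set $T$ of size $t$ and put $\lambda=\binom{t-s}{c}/\binom{t}{c}=\binom{t-c}{s}/\binom{t}{s}$. A set of size at most $c$ meets at most a fraction $1-\lambda$ of the $s$-subsets of $T$. Equal weights of total $1/(1-\lambda)$ on these subsets therefore form a packing. Inserting it into (\ref{eqPackH}) and averaging over $T$ gives $\bar f_s\leq(1-\lambda)\bar f_t+\lambda H(A_{c+1})$, which proves (\ref{eqSym}).

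Now let $f$ depend only on $|S|$, and let $a$ be the right side of (\ref{eqSym}). The same packings show $\alpha(f)\geq a$. If $f(T)\leq a$, then $\alpha_T(f)\leq a$. Otherwise let $x$ spread the mass $f(T)-a$ evenly over the subsets of $T$ of size $\min(c,t)$, where $t=|T|$. For $S\subseteq T$ of size $s$ we have $x\ld{S}=(1-\lambda)(f(T)-a)$, where we put $\lambda=0$ if $t-s<c$. The definition of $a$ and monotonicity give $a+x\ld{S}\geq f(S)$. So $\alpha_T(f)\leq a$ by Lemma \ref{lemDual}. $\Box$\\

\noindent The term with $s=1$ and $t=n$ is the right side of (\ref{eqSA}). The following examples show what the other terms add and why limits are needed in the theorems.\\

\noindent\textbf{Example (codes and synergy):} Let $O_1,\ldots,O_n$ be the values, at $n$ distinct points, of a uniformly random polynomial of degree less than $k$ over a field with $q$ elements, where $2\leq k<n$. Let $Y$ be a copy of all the $O_i$. Then $\bar f_s=\min(s,k)\log q$. Inequality (\ref{eqSA}) certifies a common ancestor of $\lceil n/k\rceil$ variables, which is two when $n=2k$. The term of (\ref{eqSym}) with $s=k$, $t=n$ and $c=n-k$ gives
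$$
H(A_{n-k+1})\geq k\log q .
$$
This is exact, since the code has a basis of $k$ words of weight $n-k+1$.

If instead $Y$ is a secret and the $O_i$ are its shares in a threshold-$k$ scheme\,\cite{shamir}, then $I(Y:O_i)=0$ for every $i$. The observation is purely synergistic and (\ref{eqSA}) is void. The same term still gives $H(A_{n-k+1})\geq H(Y)$.\\

\noindent\textbf{Example (three variables):} Let $n=3$ and $c=2$. Every set with at least two elements meets all three pairs. The non-zero vertices of the packing polytope are therefore the unit masses and the vector with weight $1/2$ on each singleton. Abbreviating sets by their elements, we obtain
$$
\alpha(f)=\alpha_{[3]}(f)=\big(f(1)+f(2)+f(3)-2f(123)\big)_+ .
$$
So in this smallest case our theorems say that (\ref{eqSA}) was already complete.

Now take $f=1$ on singletons and pairs, and $f(123)=2$. Then $\alpha(f)=0$, so $f$ can be approximated without a common ancestor of all three variables. It cannot be attained in this way. The ties $f(i)=f(ij)$ force the three posterior distributions $p(Y|O_i)$ to equal one random variable $\Pi$ almost surely. Theorem \ref{thmInf}$(i)$, with $\Pi$ as the reference, gives $I(\Pi:A_3)\geq H(\Pi)$. So $\Pi$ is a function of $A_3$, and $H(A_3)\geq I(Y:A_3)\geq I(Y:\Pi)=1$. Thus strict monotonicity cannot be dropped from the exactness statements of the two theorems.

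\subsection{Inequalities for entropies}

If $Y$ is known to be a copy of the observed variables, then $f(S)=H(O_S)$ and further inequalities hold. We determine all those whose smaller side involves only single variables.

\begin{Thm}[entropy inequalities for common ancestors]$ $\label{thmH}\\
Let $u_i$, $\gamma_S$ and $\beta$ be non-negative numbers. The inequality
\begin{equation}\label{eqH}
\sum_{i=1}^n u_i\,H(O_i)\;\leq\;\sum_{S\in\cP}\gamma_S\,H(O_S)+\beta\,H(A_\Delta)
\end{equation}
holds in every stochastic model if and only if
\begin{equation}\label{eqHcond}
\sum_{i\in e}u_i\;\leq\;\gamma\ld{e}+\beta\,\mathbf{1}[e\notin\Delta]\qquad\text{for all }e\subseteq[n].
\end{equation}
\end{Thm}

\noindent The proof is in Appendix \ref{apH}. Two instances for $\Delta_c$ are
\begin{align}
\sum_{i=1}^n H(O_i)&\;\leq\;\sum_{k=1}^{c}H(O_k,O_{c+1},\ldots,O_n)+(n-c)\,H(A_{c+1}),\label{eqH1}\\
\sum_{i=2}^n I(O_1:O_i)&\;\leq\;(c-1)\,H(O_1)+(n-c)\,H(A_{c+1}).\label{eqH2}
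\end{align}
For (\ref{eqH1}), condition (\ref{eqHcond}) is an equality if $e\subseteq[c]$, and otherwise reads $|e|\leq c+(n-c)\mathbf{1}[\,|e|>c\,]$. For (\ref{eqH2}), take $u_1=\beta=n-c$ and $u_i=\gamma_{\{1,i\}}=1$ for $i\geq2$. The condition is then immediate if $1\notin e$, and reduces to the same statement if $1\in e$.

Inequality (\ref{eqH1}) strengthens \cite[Theorem 10]{SA} term by term, because that theorem has $H(O_{[n]})$ in place of each of the $c$ joint entropies. Inequality (\ref{eqH2}) with $A_{c+1}=\emptyset$ is due to Chaves et al.\,\cite[Theorem 1]{chavesUAI}.

\subsection{What if some pairs have no common ancestor?}

Corollary \ref{corComplete} leaves out the values of $f$ on disconnected sets. It is natural to hope that the packing inequalities govern those as well. Let $K(\Delta)\subseteq\R^{\cP}$ be the closure of the set of observations of stochastic models with $A_\Delta=\emptyset$. Let $K_{\rm pack}(\Delta)$ be the cone defined by (\ref{eqPack}) for all $T\in\cP$ and all packings in $T$. Then $K(\Delta)\subseteq K_{\rm pack}(\Delta)$ by (\ref{eqPackH}). With one exception, equality fails as soon as a pair is missing from $\Delta$.

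\begin{Thm}[range of completeness]$ $\label{thmRange}
\begin{enumerate}
\item[$(i)$] $K(\Delta)=K_{\rm pack}(\Delta)$ if and only if $\Delta$ contains all pairs, or the maximal members of $\Delta$ are exactly $[n]\setminus\{i\}$ and $[n]\setminus\{j\}$ for some $i\neq j$.
\item[$(ii)$] If there are four indices no two of which form a member of $\Delta$, then $K(\Delta)$ is not polyhedral. In particular this holds for $\Delta_1$ when $n\geq4$.
\end{enumerate}
\end{Thm}

\noindent The proof is in Appendix \ref{apRange}. For $(i)$ it produces an inequality that is not of packing type. For $(ii)$ it shows that a description of $K(\Delta)$ would include a description of all linear information inequalities in four variables.

\section{Discussion}\label{secDisc}

We have determined which observations are compatible, to arbitrary accuracy, with the absence of a common ancestor of $c+1$ variables, for every $c\geq2$. We have also determined how much entropy and information such ancestors must carry otherwise. Three questions are not settled here. We do not decide which boundary points of the cone are attained exactly. We do not describe $K(\Delta)$ on disconnected sets beyond Theorem \ref{thmRange}. We also do not describe the full cone of entropies, for which $Y$ is restricted to be a copy of the observed variables.

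The closest earlier work is \cite{SA}, where it is noted that the threshold in the entropy version of (\ref{eqSA}) cannot be lowered. Further necessary conditions were found by Fritz\,\cite{fritz}, by Chaves and coauthors\,\cite{CLG,chavesUAI}, and, with non-Shannon inequalities, by Weilenmann and Colbeck\,\cite{WC}. Chicharro and Nguyen\,\cite{CN} extended the inequality of \cite{SA} to conditioning sets and to unique information. When the whole distribution is given, the inflation hierarchy is a complete test in the limit\,\cite{NW}. We know of no earlier converse for the mutual informations $I(Y:O_S)$ under restrictions on the ancestors. Without such restrictions, Rauh\,\cite{rauh} used combinations of secret sharing schemes to prescribe them.

Several ingredients are borrowed. Fractional inequalities like (\ref{eqPackAn}) go back to Shearer, to Finner\,\cite{finner} and to Madiman and Tetali\,\cite{MT}. The resampling of $Y$ is the copy argument of Zhang and Yeung\,\cite{ZY}. Turning one solution of a dual linear program into a product construction is how Atserias, Grohe and Marx\,\cite{AGM} prove that their bound is tight. Combining several constructions so that the largest term dominates is familiar from the counting of graph homomorphisms; see \cite{KR,BRST} for related logarithmic cones. A rare event is used as an auxiliary variable in work on hypercontractivity\,\cite{AGKN}. Appendix \ref{apShare} adapts the secret sharing scheme of Ito, Saito and Nishizeki\,\cite{ISN}. What Proposition \ref{propReal} adds is a way for independent sources to select among all the dual solutions without a common coordinator.

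\appendix

\section{Proof of Proposition \ref{propReal}}\label{apReal}

If $g=0$, constant variables will do, so assume $g\neq0$. Let $N=|\cC(\cE)|$ and let $L>0$ be a large parameter. All terms $O(1)$ below are bounded independently of $L$.

\emph{The basic model.} For each $e\in\cE$ take an independent source $V_e$, attached to the leaves $O_i$ with $i\in e$. It takes values in $\cC(\cE)\cup\{*\}$, with
$$
\Pr(V_e=T)=\frac1N\exp(-L\,x^T_e)\qquad\text{for }T\in\cC(\cE),
$$
and with the remaining probability on $*$. Put $O_i=1$ if there is a set $T\ni i$ such that $V_e=T$ for all $e\ni i$, and put $O_i=0$ otherwise. Let $Y=\prod_iO_i$, and define
$$
\pi_S=\Pr(O_i=1\text{ for all }i\in S).
$$

Let $S$ be connected. If two adjacent indices both report $1$, they do so with the same set $T$, because they read a common source. Hence all $i\in S$ report $1$ exactly if there is a set $T\supseteq S$ with $V_e=T$ for every $e$ that meets $S$. These events are disjoint for different $T$. If $n_S$ is the number of members of $\cE$ that meet $S$, then
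$$
\pi_S=N^{-n_S}\sum_{T\in\cC(\cE),\ T\supseteq S}\exp\big(-L\,x^T\ld{S}\big).
$$
By (\ref{eqCover}), each term of the sum is at most $\exp(-Lg(S))$. The term $T=S$ has exactly this value, since $g(S)\leq x^S\ld{S}\leq|x^S|=g(S)$. The sum has at most $N$ terms, so
\begin{equation}\label{eqPi}
-\log\pi_S=L\,g(S)+O(1).
\end{equation}
Different components of an arbitrary set $S$ read disjoint sets of sources. So $\pi_S$ factorizes over the components, and (\ref{eqPi}) holds for all $S\in\cP$.

\emph{From probabilities to informations.} Let $\delta=\Pr(Y=1)=\pi_{[n]}>0$. Since $\delta\leq\pi_S$ for every $S$ and $g\neq0$, equation (\ref{eqPi}) gives $\delta L\to0$ as $L\to\infty$.

The binary entropy function satisfies $0\leq h(t)-t\log(1/t)\leq t$ for $0<t\leq1$. Let $W$ be a random variable, and suppose that $Y=1$ forces $W$ to take one particular value, whose probability is $\pi$. Then
\begin{equation}\label{eqRare}
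I(Y:W)=h(\delta)-\pi\,h(\delta/\pi)=\delta\,(-\log\pi+\theta)\qquad\text{with }|\theta|\leq1 .
\end{equation}
With $W=O_S$ this yields
$$
I(Y:O_S)=\delta\,\big(L\,g(S)+O(1)\big).
$$
If $[n]\in\cE$, then $[n]$ is connected and $Y=1$ forces $V_{[n]}=[n]$. With $W=V_{[n]}$ we obtain
$$
I(Y:V_{[n]})=\delta\,\big(L\,x^{[n]}_{[n]}+O(1)\big).
$$

\emph{Scaling.} Take the product of $m=\lfloor1/(\delta L)\rfloor$ copies of the basic model. This multiplies each of the informations above by $m$. As $L\to\infty$ we have $m\delta L\to1$ and $m\delta\to0$, which gives the stated limits. $\Box$

\section{Secret sharing along connected sets}\label{apShare}

Let $Z$ take values in $\Z_q$, let $R\in\cC(\cE)$, and let $k\in R$ be an index whose leaf has access to $Z$. We say that $k$ \emph{deals} $Z$ in $R$ if the following is done. Choose an oriented spanning tree of $R$ in the adjacency graph. Give each tree edge a new uniform source in $\Z_q$, its \emph{key}, attached to its two endpoints. The \emph{share} of $i\in R$ is the sum of its outgoing keys minus the sum of its incoming keys, with $Z$ added if $i=k$.

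For a tree, the map from keys to vectors in $\Z_q^R$ with sum zero is a bijection. Hence the shares sum to $Z$, while any proper subfamily of them is uniform and independent of all sources other than these keys.

\begin{Lem}[exact realization with one global secret]$ $\label{lemShare}\\
Let $r:\cC(\cE)\to\R$ be monotone. There is a two-layer model whose observation equals $r$ on $\cC(\cE)$ and which has two kinds of sources: secrets, attached to all leaves, and keys, each attached to two adjacent indices. The variable $Y$ is the tuple of the secrets, and $H(Y)=\max r$.
\end{Lem}

\noindent Proof: Let $t_1<\cdots<t_m$ be the positive values of $r$, and let $t_0=0$. For each $l\geq1$ take an independent secret $Z_l$ with entropy $t_l-t_{l-1}$ and values in a sufficiently large group $\Z_q$. Deal $Z_l$ in every $R\in\cC(\cE)$ with $r(R)\geq t_l$, using new keys each time. Let $O_i$ be the list of all shares of $i$, and let $Y=(Z_1,\ldots,Z_m)$.

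A connected set $S$ with $r(S)\geq t_l$ recovers $Z_l$. If $r(S)<t_l$, then by monotonicity $S$ contains none of the sets in which $Z_l$ was dealt, so its shares of $Z_l$ are independent of $Z_l$. The layers $l$ are independent, and therefore
$$
I(Y:O_S)=\sum_{l:\ t_l\leq r(S)}(t_l-t_{l-1})=r(S).
$$
Each secret is dealt at least once, so $Y$ is a function of the leaves. $\Box$

\section{Proofs of Theorems \ref{thmInf} and \ref{thmEnt}}\label{apMain}

\emph{The lower bounds.} In a screened model, $I(Y:an(O_{[n]}))=f([n])$. Lemma \ref{lemPack}$(i)$ with $T=[n]$ and $A=A_\Delta$ therefore gives
$$
\sum_S w_Sf(S)\leq f([n])+(|w|-1)\,I(Y:A_\Delta)
$$
for every packing $w$. This is Theorem \ref{thmInf}$(i)$. Theorem \ref{thmEnt}$(i)$ follows from (\ref{eqPackH}) in the same way.

\emph{Approximation in Theorem \ref{thmInf}.} Put $a=\alpha_{[n]}(f)$ and $\cE=(\Delta\setminus\{\emptyset\})\cup\{[n]\}$, so that $\cC(\cE)=\cP$. For $T\neq[n]$, let $x^T$ put the mass $f(T)$ on $[n]$ and nothing elsewhere. Let $x^{[n]}$ put the mass $a$ on $[n]$ and agree on $\Delta$ with the vector of Lemma \ref{lemDual}$(iii)$ for $T=[n]$. Condition (\ref{eqCover}) holds for $g=f$, by monotonicity in the first case and by that lemma in the second. In the models of Proposition \ref{propReal}, $A_\Delta$ consists of the sources with $D(v)=[n]$. So their observations tend to $f$, and $I(Y:A_\Delta)$ tends to $a$.

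\emph{Approximation in Theorem \ref{thmEnt}.} Put $a=\alpha(f)$ and $\cE=\Delta\setminus\{\emptyset\}$, and write
$$
f=g+r,\qquad g=(f-a)_+,\qquad r=\min(f,a).
$$
Let $T\in\cC$. If $f(T)<a$, then $g$ vanishes on the connected subsets of $T$, and we take $x^T=0$. If $f(T)\geq a$, then Lemma \ref{lemDual}$(iii)$ gives a vector $x^T\geq0$ that satisfies (\ref{eqCover}). Proposition \ref{propReal} now provides two-layer models with $A_\Delta=\emptyset$ whose observations tend to $g$ on $\cC$.

Lemma \ref{lemShare} provides a two-layer model with observation $r$ on $\cC$. Its excess ancestors are the secrets, whose entropy is $\max r=a$. The products with this model have the required properties.

\emph{Exactness.} Let $f$ be strictly monotone on its domain, which is $\cP$ or $\cC$, and let $0<\eta<1$. Apply the approximation just proved to $(1-\eta)f$, whose bound is $1-\eta$ times that of $f$. Let $f'$ be the observation of a model far along in the sequence. Then $r=f-f'$ is as close as we wish to $\eta f$. Since $\eta f$ is strictly monotone, we can arrange that $r$ is monotone and that $\max r\leq2\eta\max f$.

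Take the product with the model of Lemma \ref{lemShare} for $r$, using the same family $\cE$ as in the approximation. The observation becomes exactly $f$ on its domain. In the first theorem, $I(Y:A_\Delta)$ grows by at most the entropy $\max r$ of the new reference variable. In the second, $H(A_\Delta)$ grows by $\max r$. Letting $\eta\to0$ and using the lower bounds completes both proofs. $\Box$

\section{Proof of Theorem \ref{thmH}}\label{apH}

For necessity, apply (\ref{eqH}) to the model in which one fair bit is copied to the leaves $O_i$ with $i\in e$ and the other leaves are constant.

For sufficiency, order $\cX$ topologically with $A_\Delta$ first, and let $B_v$ be the set of nodes preceding $v$. Put $y_v(S)=I(O_S:v\,|B_v)$. This is monotone in $S$ and at most $H(v\,|B_v)$, and the chain rule gives $\sum_vy_v(S)=H(O_S)$. If $i\notin D(v)$, then $B_v\cup O_i$ contains the parents of $v$ but neither $v$ nor any of its descendants. The local Markov condition then gives $y_v(\{i\})=0$.

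For $t>0$ consider the set
$$
e=\{i:y_v(\{i\})>t\}\subseteq D(v).
$$
If $S$ meets $e$, then $y_v(S)>t$. If $e\notin\Delta$, then $v\in A_\Delta$ and $H(v\,|B_v)>t$. Condition (\ref{eqHcond}) for this set $e$ therefore implies
$$
\sum_iu_i\,\mathbf{1}[y_v(\{i\})>t]\;\leq\;\sum_S\gamma_S\,\mathbf{1}[y_v(S)>t]+\beta\,\mathbf{1}[v\in A_\Delta]\,\mathbf{1}[H(v\,|B_v)>t].
$$
Integrate over $t>0$ and sum over $v$. Since $\sum_{v\in A_\Delta}H(v\,|B_v)=H(A_\Delta)$, the result is (\ref{eqH}). $\Box$

\section{Proof of Theorem \ref{thmRange}}\label{apRange}

As in the proof of Corollary \ref{corComplete}, $K(\Delta)$ is a convex cone. We also use that pairwise disjoint ancestral sets of a stochastic model are mutually independent, which is immediate from the factorization of the joint distribution.

\emph{Part $(i)$, necessity.} Suppose that neither alternative holds, and choose $\{i,j\}\notin\Delta$. If $[n]\setminus\{i\}$ and $[n]\setminus\{j\}$ were both in $\Delta$, they would be exactly its maximal members. So we may assume $[n]\setminus\{i\}\notin\Delta$, which forces $n\geq3$. We claim that every $f\in K(\Delta)$ satisfies
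\begin{equation}\label{eqNew}
f(\{i,j\})-f(\{i\})+\sum_{k\neq i}f(\{i,k\})\;\leq\;(n-1)\,f([n]).
\end{equation}
Take a stochastic model with $A_\Delta=\emptyset$. Resampling $Y$ given $O_{[n]}$ preserves the observation, so we may assume that the model is screened. Let $A=an(O_i)$. A node outside $A$ has $D(v)\subsetneq[n]\setminus\{i\}$, and hence $|D(v)|\leq n-2$. Lemma \ref{lemPack}$(i)$, with $T=[n]$ and weight $1/(n-2)$ on each of the $n-1$ sets $\{i,k\}$, gives
$$
\sum_{k\neq i}f(\{i,k\})\leq(n-2)\,f([n])+I(Y:A).
$$
The sets $an(O_j)$ and $A$ are disjoint, so $O_j$ is independent of $A$, which contains $O_i$. Therefore
$$
f(\{i,j\})-f(\{i\})=I(Y:O_j\,|O_i)\leq I(Y:O_j\,|A)\leq f([n])-I(Y:A).
$$
Adding the last two inequalities proves (\ref{eqNew}).

Now let $f(S)=1$ if $i\in S$ and $|S|\geq2$, and let $f(S)=0$ otherwise. This function is monotone, and $\sum_Sw_Sf(S)\leq w\ld{\{i\}}\leq1$ for every packing. So it lies in $K_{\rm pack}(\Delta)$. It violates (\ref{eqNew}), whose two sides are $n$ and $n-1$.

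\emph{Part $(i)$, sufficiency.} If $\Delta$ contains all pairs, this is Corollary \ref{corComplete}. Suppose that the maximal members of $\Delta$ are $[n]\setminus\{i\}$ and $[n]\setminus\{j\}$. Then $\{i,j\}$ is the only disconnected set. Let $f\in K_{\rm pack}(\Delta)$, and put
$$
a=f(\{i\})+f(\{j\}),\qquad b=f(\{i,j\}).
$$
Unit weights on $\{i\}$ and $\{j\}$ form a packing, so $a\leq b$. Write $f=f_1+f_2$ with
$$
f_1=\min(f,a)+(f-b)_+,\qquad f_2=\int_a^b\mathbf{1}[f>t]\,dt .
$$
It suffices to show that both parts lie in $K(\Delta)$.

The function $f_1$ is monotone, and $f_1(\{i,j\})=a=f_1(\{i\})+f_1(\{j\})$. We check (\ref{eqPack}) for $f_1$. If $T\in\Delta$, every packing in $T$ has $|w|\leq1$ and monotonicity suffices. Otherwise $T\supseteq\{i,j\}$. Let $\rho$ be the total weight of the sets other than $\{i\}$ and $\{j\}$. Each of those sets meets both maximal members of $\Delta$, so $w_{\{i\}},w_{\{j\}}\leq1-\rho$. Hence
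$$
\sum_Sw_Sf_1(S)\leq(1-\rho)\,a+\rho f_1(T)\leq f_1(T).
$$
Lemma \ref{lemDual} and Proposition \ref{propReal} now give models with $A_\Delta=\emptyset$ whose observations tend to $f_1$ on $\cC$. On $\{i,j\}$ they tend to $f_1(\{i\})+f_1(\{j\})=f_1(\{i,j\})$. Thus $f_1\in K(\Delta)$.

The function $f_2$ is a non-negative combination of finitely many indicators $\mathbf{1}_{\cF}$. Each family $\cF$ is closed under taking supersets and contains $\{i,j\}$, but neither $\{i\}$ nor $\{j\}$. For such a family, take independent fair bits $U$ and $V$, attached to $[n]\setminus\{j\}$ and $[n]\setminus\{i\}$ respectively, and let $Y=U+V$ in $\Z_2$. Include $U$ in $O_i$ and $V$ in $O_j$. Every member $R\neq\{i,j\}$ of $\cF$ contains an index $k\notin\{i,j\}$, which has access to $Y$. Let this index deal $Y$ in $R$, and include the shares in the leaves.

Members of $\cF$ recover $Y$. Any other set sees at most one of $U$ and $V$, together with shares that are independent of $(U,V)$. So the observation is $(\log2)\mathbf{1}_{\cF}$, and $A_\Delta=\emptyset$. Hence $f_2\in K(\Delta)$.

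\emph{Part $(ii)$.} Let the four indices be $1,2,3,4$. Call coefficients $(\gamma_S)$ on the non-empty subsets of $[4]$ \emph{valid} if $\sum_S\gamma_SH(W_S)\geq0$ for all random variables $W_1,\ldots,W_4$. Call them \emph{balanced} if $\sum_{S\ni i}\gamma_S=0$ for each $i$. We use two published results.
\begin{itemize}
\item Chan\,\cite{chan}: every valid inequality is the sum of a valid balanced inequality and a non-negative combination of the four inequalities $H(W_i\,|\,W_{[4]\setminus\{i\}})\geq0$.
\item Mat\'u\v{s}\,\cite{matus}: the cone of valid inequalities in four variables is not finitely generated.
\end{itemize}
Together they show that the cone of valid balanced inequalities is not polyhedral.

We claim that a balanced $\gamma$ is valid if and only if $\sum_S\gamma_Sf(S)\leq0$ for all $f\in K(\Delta)$. If $A_\Delta=\emptyset$, then $O_1,\ldots,O_4$ are mutually independent. For $S\subseteq[4]$ we then have $f(S)=\sum_{i\in S}H(O_i)-H(O_S\,|Y)$, and balance gives
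$$
\sum_S\gamma_Sf(S)=-\sum_S\gamma_S\,H(O_S\,|Y).
$$
If $\gamma$ is valid, the right side is at most zero, as one sees by conditioning on each value of $Y$.

Conversely, let $W_1,\ldots,W_4$ be given, with values in $\Z_q$. Let the $O_i$ be isolated nodes, uniform on $\Z_q$ and independent of each other and of the $W_i$, and put $Y=(O_i-W_i)_{i\in[4]}$. Then $Y$ is independent of $(W_1,\ldots,W_4)$, so $H(O_S\,|Y)=H(W_S)$. This proves the claim.

The valid balanced inequalities thus form a linear section of the polar cone of $K(\Delta)$. If $K(\Delta)$ were polyhedral, this section would be polyhedral too, a contradiction. $\Box$

\end{document}
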